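\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Eit}{E_{\mathrm{it}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{The Exact Threshold of Subspace Estimation\\ with Spatial Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subspace estimators of angles of arrival break down abruptly when the signal energy falls below a threshold. We determine this threshold for the MUSIC algorithm with spatial smoothing, for $N\to\infty$ sensors and any number $n\ge1$ of snapshots. The $K$ subarrays have a length $L$ of order $N$, and $W=L/K$ is $O(n+\log N)$. A single variational formula gives the threshold and the largest eigenvalues of the underlying block-Hankel matrix. The Baik--Ben Arous--P\'ech\'e prediction is correct only if $W\gg\log N$. When $W=O(\log N)$, the threshold is higher and the eigenvector overlap jumps. MUSIC reaches the information-theoretic threshold if and only if $1\ll W\ll\log N$, whereas the usual square Hankel matrix of one snapshot loses $1.38$~dB. If $1\ll W\ll\sqrt{\log N}$, we also show that its asymptotic variance equals the stochastic Cram\'er--Rao bound all the way down to the threshold.
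\end{abstract}

\end{frontmatter}

\section{Introduction}

A uniform linear array of $N$ sensors that records $n$ snapshots of $r$ plane waves delivers the $N\times n$ matrix
\[
\Sigma=P+X,\qquad P=\sum_{k=1}^r b_N(\varphi_k)s_k^*,\qquad
b_N(\varphi)=N^{-1/2}\bigl[e^{-\imath j\varphi}\bigr]_{j=0}^{N-1}.
\]
Here $X$ is a noise matrix with entries of unit variance, the signals $s_k\in\CC^n$ are unknown, and the angles $\varphi_k$ are to be estimated. We call $|s_k|^2$ the energy of source $k$. For $n=1$, this is the problem of finding the frequencies of superimposed sinusoids.

Spatial smoothing \cite{swk} cuts the array into $K$ overlapping subarrays of length $L=N-K+1$. Let $J_a$ be the $L\times N$ matrix that selects the rows $a,\dots,a+L-1$, and put
\[
H(\Sigma)=K^{-1/2}\begin{bmatrix}J_0\Sigma&\cdots&J_{K-1}\Sigma\end{bmatrix},
\qquad R=H(\Sigma)H(\Sigma)^* .
\]
The MUSIC algorithm \cite{schmidt} computes the projector $\widehat\Pi$ on the $r$ leading eigenvectors of $R$ and looks for the peaks of $b_L(\varphi)^*\widehat\Pi b_L(\varphi)$. The choice $K=1$ means no smoothing. For $n=1$, $H(\Sigma)$ is the Hankel matrix on which singular value methods of frequency estimation are built \cite{tk}.

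These methods suffer from a threshold effect: below a certain energy, a noise eigenvector takes the place of a signal eigenvector \cite{tst,jam}. Two questions follow. Where is the threshold? Can a subspace method be tuned so that it fails only when every estimator fails?

For $K=1$ and $n$ of order $N$, the first question is answered by the theory of spiked random matrices \cite{bbp,bgn}. In this regime, Hachem, Loubaton, Mestre, Najim and Vallet \cite{hlmnv} built the Spike MUSIC estimator. In our units, it requires an energy $E>\sqrt{nN}$, and $N(\hat\varphi-\varphi)$ has asymptotic variance $6(E+n)/(E^2-nN)$. Using a theorem of Loubaton \cite{loubaton}, Pham, Loubaton and Vallet \cite{plv} showed that smoothing lowers the threshold to $\sqrt{nW}$, where
\[
W=L/K,
\]
provided that $W$ is of order $n$ and $K=O(N^\alpha)$ with $\alpha<2/3$. The intrinsic freeness theory of \cite{bbvh,bcsvh} gives such comparisons with unstructured matrices as long as $W$ exceeds a power of $\log N$. For $n=1$, nonasymptotic error bounds and optimal rates are available \cite{lf,fll}, but they do not locate the threshold. A different mechanism must be at work there. Indeed, Sen and Vir\'ag \cite{sv} proved that the top eigenvalue of a random Toeplitz matrix is created by an exceptional band of frequencies.

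In this paper we obtain one formula that covers both mechanisms and the transition between them. It defines a critical value $E_*$, and a single source is seen by $\widehat\Pi$ exactly when its energy exceeds $(N/L)E_*$. The benchmark is the solution $\Eit$ of
\begin{equation}\label{eq:Eit}
\Eit-n\log(1+\Eit/n)=\log N,
\end{equation}
below which no method can even detect the source. One has $\Eit\sim\log N$ if $n\ll\log N$, and $\Eit\sim\sqrt{2n\log N}$ if $n\gg\log N$. The outcome is as follows.

\begin{center}
\begin{tabular}{lll}
\hline
Smoothing & Threshold energy & Overlap at the threshold\\
\hline
$W\gg\log N$ & $\sim\sqrt{nW}\gg\Eit$ & continuous\\
$W\asymp\log N$ & $\ge(1+c)\max(\sqrt{nW},\Eit)$ & jumps to a value in $(0,1)$\\
$1\ll W\ll\log N$ & $\sim\Eit$ & jumps from $0$ to $1$\\
$W\asymp1$ & $\ge(1+c)\Eit$ & jumps from $0$ to $1$\\
\hline
\end{tabular}
\end{center}

The second question thus has a positive answer, with a choice of $K$ that does not depend on $n$. When $n\asymp N$, this choice lowers the threshold of \cite{hlmnv} by a factor of order $\sqrt{N/\log N}$. If $W$ grows slowly enough, it also removes the term $nN$ from the variance.

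Our proofs borrow several ideas. The reduction to short frequency bands follows \cite{sv}, and we carry it out with a version of the IMS localization formula for Schr\"odinger operators. For $n=1$ and $K\sim L$, our constant is that of \cite{sv}. When $W\asymp\log N$, each band is a large random matrix whose large deviations are needed. We tilt its law by spherical integrals as in \cite{gh}, and we keep track of eigenvector profiles as in \cite{dgh}. For $n\asymp W$, the local model is a Kronecker matrix of the kind studied in \cite{ghr}. We need a rate function in a form that is uniform in $n$ and that survives the limit of long bands, so we give a separate proof. This form is a barrier height, as in the optimal fluctuation method of physics \cite{zl}. Discontinuous transitions in other spiked models are discussed in \cite{bbcr}.

\subsection*{Assumptions and Notations}

Put
\[
\ell=\log N,\qquad \Lambda=W+\ell,\qquad \nu=\sqrt{(W+\ell)(n+\ell)} .
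\]
The threshold will be of order $\nu$. The next two assumptions hold throughout.

\begin{assumption}\label{a:dim}
The integers $n,K\ge1$ depend on $N\to\infty$ in such a way that $\liminf L/N>0$ and $W=O(n+\ell)$.
\end{assumption}

\begin{assumption}\label{a:noise}
The entries of $X$ are independent standard complex Gaussian variables. The integer $r$ is fixed. The angles and the signals are deterministic and may depend on $N$.
\end{assumption}

In particular $\Lambda\le C\nu\le C'(n+\ell)$. We write $H_0=H(X)$ and $R_0=H_0H_0^*$, and we define
\[
\rho(E)=\frac{(E+W)(E+n)}{E},\qquad
\kappa(E)=\frac{E^2-nW}{E(E+W)} .
\]
Let $\mu$ be the Mar\v cenko--Pastur law with free cumulants $nW^{k-1}$. Its upper edge is $\rho(\sqrt{nW})$, and
\begin{equation}\label{eq:stieltjes}
\int\frac{\mu(dx)}{\rho(E)-x}=\frac1{E+W}\qquad(|E|>\sqrt{nW}).
\end{equation}

Positive constants $c,C$ may change from line to line. An event is \emph{overwhelming} if its probability is $1-O(N^{-10})$. We denote by $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ the Euclidean, spectral and Frobenius norms, by $\circ$ the entrywise product, and by $\lambda_1\ge\lambda_2\ge\cdots$ the eigenvalues. A scalar is identified with a multiple of the identity. Since all limits are in probability or in law, we pass freely to subsequences along which ratios such as $W/\ell$ converge in $[0,\infty]$.

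\subsection*{Paper organization}

Section~\ref{s:prelim} defines $E_*$ and gathers the tools. Section~\ref{s:first} describes the largest eigenvalues and their eigenvectors. Section~\ref{s:music} applies these results to MUSIC and identifies the optimal smoothing. Section~\ref{s:clt} proves a Central Limit Theorem. Three proofs are postponed to the appendices.

\section{Preliminary results}\label{s:prelim}

\subsection*{The critical energy}

Let $h(x)=x-\log(1+x)$, with $h=+\infty$ on $(-\infty,-1]$. For a Hermitian matrix $T$ and $E>0$, set $g_E(T)=n\tr h(-T/E)$. This function is convex in $T$, and for $T\succeq0$,
\begin{equation}\label{eq:series}
g_E(T)=n\sum_{k\ge2}\frac{\tr T^k}{kE^k}.
\end{equation}
To an $L\times L$ matrix $A$ we associate the $K\times K$ Toeplitz matrix
\[
\cT(A)=K^{-1}\bigl[\tr(J_a^*AJ_{a'})\bigr]_{a,a'=0}^{K-1}.
\]
The map $\cT$ is positive, preserves the trace, and satisfies $\cT(I)=W$. We define
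\begin{equation}\label{eq:def}
\begin{gathered}
\Psi_E(A)=\tr h(A)-g_E(\cT(A)),\qquad
\Delta(E)=\inf_{A\succeq0,\,A\ne0}\ \sup_{t>0}\Psi_E(tA),\\
E_*=\sup\{E>0:\ \Delta(E)\le\log N\}.
\end{gathered}
\end{equation}

A simpler quantity will also be useful. For $T\succeq0$, let $\xi_T=\sum_{s=1}^n(x_s^*Tx_s-\tr T)$, where the $x_s$ are independent standard complex Gaussian vectors. Its Cram\'er transform at $x>0$ is $I_T(x)=\sup_{t>0}[t-g_x(tT)]$. The solution of $I_T(x)=\ell$ is
\[
e(T)=\inf_{y>0}\ y\,[\ell+g_y(T)] .
\]
If $T$ is a projector of rank one, then $I_T(x)=nh(x/n)$, so that $e(T)=\Eit\asymp\sqrt{\ell(n+\ell)}$. We put
\[
e_{\max}=\max_{u\in\CC^L,\,|u|=1}e(\cT(uu^*)).
\]

\begin{lemma}\label{l:chi}
The function $e$ is increasing, convex and positively homogeneous. If $\tr T=1$, then $\|T\|\Eit\le e(T)\le\Eit$. For $\eps\in(0,1)$, $N\ge N_0(\eps)$ and $T\neq0$,
\[
\PP\bigl(\xi_T\ge(1+\eps)e(T)\bigr)\le N^{-1-\eps},\qquad
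\PP\bigl(\xi_T\ge(1-\eps)e(T)\bigr)\ge N^{-1+\eps/2}.
\]
\end{lemma}

\begin{proof}
The function $yg_y(T)$ is increasing in $T$, and jointly convex and homogeneous in $(y,T)$. This gives the first two assertions. The upper tail bound is Chernoff's inequality, because $I_T$ is convex and vanishes at $0$.

The law of $\xi_T$ is log-concave, so $V(x)=-\log\PP(\xi_T\ge x)$ is convex. Fix $x>0$ with $v=V(x)>1$, and let $\theta=V'(x)$. By the tangent line inequality, $\xi_T$ is stochastically dominated by $x+(\mathcal E-v)/\theta$, where $\mathcal E$ is standard exponential. Evaluating the Laplace transform at $\theta(1-1/v)$ gives $I_T(x)\ge v-1-\log v$. It remains to note that $I_T((1-\eps)e(T))\le(1-\eps)\ell$.
\end{proof}

If $u\in\CC^L$ and $v\in\CC^K$ are unit vectors with constant positive entries, their convolution has $N$ entries, with sum $\sqrt{LK}$. Hence
\begin{equation}\label{eq:flat}
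e_{\max}/\Eit\ \ge\ \|\cT(uu^*)\|\ \ge\ |u*v|^2/K\ \ge\ L/N .
\end{equation}

\begin{lemma}\label{l:barrier}
\begin{enumerate}
\item[(a)] The function $t\mapsto\Psi_E(tA)$ increases up to a peak time, which may be $0$, and then decreases to $-\infty$.
\item[(b)] $\Delta(yE)\ge y\Delta(E)$ for $y\ge1$.
\item[(c)] If $E\ge(1+\eps)\sqrt{nW}$ and $E\ge\eps W$, then $\Delta(E)\ge c_\eps W$.
\item[(d)] $E_*\ge\max(\sqrt{nW},e_{\max})$ and $E_*\asymp\nu$.
\item[(e)] If $W=o(\ell)$, then $E_*\sim e_{\max}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), observe that $t^{-1}\partial_t\Psi_E(tA)$ is strictly decreasing. For (b), the inequality $h(yx)\ge yh(x)$ gives $\Psi_{yE}(yA)\ge y\Psi_E(A)$.

Given $a>0$, split $tA=A'+A''$ with $A'=(tA-a)_+$ and $A''=\min(tA,a)$. Then
\begin{equation}\label{eq:split}
\begin{gathered}
\tr h(tA)\ge\frac{a}{1+a}\tr A'+\frac{\|A''\|_F^2}{2(1+a)},\\
\|\cT(A')\|_F\le\tr A',\qquad \|\cT(A'')\|\le aW,\qquad
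\|\cT(A'')\|_F^2\le W\|A''\|_F^2 .
\end{gathered}
\end{equation}
The last bound comes from Kadison's inequality $\cT(B)^2\preceq W\cT(B^2)$.

For (c), choose $t$ such that $\tr h(tA)=a^4W$, with $a$ small. By \eqref{eq:split}, $\|\cT(tA)\|\le CaW$ and $\|\cT(tA)\|_F^2\le2a^4W^2(1+Ca)$. Therefore $g_E(\cT(tA))\le(1+C_\eps a)(1+\eps)^{-2}a^4W$, which proves (c).

For (d), one has $\Psi_E(tI)\le\frac12KWt^2(1-nW/E^2)$, so $E_*\ge\sqrt{nW}$. Since $h(t)\le t$, one has $\sup_t\Psi_E(tuu^*)\le I_{\cT(uu^*)}(E)$, so $E_*\ge e_{\max}$. As $\nu^2\asymp nW+\Eit^2$, it follows that $E_*\ge c\nu$. Next take $a=1$ and choose $t$ such that $\tr h(tA)=2\ell$. Then $\|\cT(tA)\|_F^2\le C\ell\Lambda$, so $g_E(\cT(tA))\le\ell/2$ when $E/\nu$ is a large constant. Thus $E_*\le C\nu$.

For (e), let $E=(1+\eps)e_{\max}$ and $a/(1+a)=1-\eta$. By convexity,
\[
g_E(\cT(tA))\le(1-\eta)g_{(1-\eta)E}(\cT(A'))+\eta g_{\eta E}(\cT(A'')).
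\]
Since $W=o(E)$ and $nW=o(E^2)$, the last term is $o(\|A''\|_F^2)$. Hence, for $N$ large,
\[
\Psi_E(tA)\ge(1-\eta)\bigl[\tr A'-g_{(1-\eta)E}(\cT(A'))\bigr].
\]
Consider the concave function $y\mapsto y\tr A'-g_{(1-\eta)E}(y\cT(A'))$. Its derivative at $y=1$ is positive when $A'$ is small and nonzero, and tends to $-\infty$ as $t$ grows. Choose $t$ so that it vanishes. The bracket then equals $I_T((1-\eta)E)$ with $T=\cT(A')/\tr A'$, and $e(T)\le e_{\max}$ by convexity. So $\Delta(E)\ge(1-\eta)^2(1+\eps)\ell>\ell$ for $\eta$ small.
\end{proof}

\subsection*{Circular models}

Let $M\ge K$ and $w\ge1$ be integers, and let $d=Mw$. Let $\tau$ be the cyclic shift of $\CC^M$ tensored with $I_w$, and let $X$ now be a $d\times n$ standard Gaussian matrix. For a real weight $\omega$ on $\ZZ_M$, put
\[
Y[\omega]=\sum_a\omega(a)\,\tau^a(XX^*-n)\tau^{-a}.
\]
The \emph{circular model} $(M,K,w)$ is $Y=Y[\omega_K]$, with $\omega_K=K^{-1}\one_{[0,K)}$. Its \emph{width} is $d/K$. We only use models whose width is of order $W$ and for which $d=O(N)$. The matrix $R_0-n$ is the upper left $L\times L$ corner of the model $(N,K,1)$.

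In the Fourier basis, the index $j\in[0,d)$ carries the frequency $\theta_j=\lfloor j/w\rfloor/M$, and
\[
Y[\omega]=\cK[\omega]\circ(GG^*-n),\qquad
\cK[\omega]_{jj'}=\sum_a\omega(a)e^{2\imath\pi a(\theta_j-\theta_{j'})},
\]
where $G$ is again standard Gaussian. The mask $\cK[\omega_K]$ is the Gram matrix of the unit vectors $\mathsf e_j=K^{-1/2}[e^{-2\imath\pi a\theta_j}]_{a<K}$.

The \emph{barrier} of a circular model is the function $\Delta$ of \eqref{eq:def} with $\tau^a$ in place of $J_a$. In this case, $\cT(A)$ depends only on the Fourier diagonal $p$ of $A$ and equals
\[
T(p)=\sum_jp_j\mathsf e_j\mathsf e_j^* .
\]
By Jensen's inequality, the infimum may be restricted to diagonal matrices, which we call \emph{profiles}. It may even be restricted to profiles that depend only on $\theta_j$. Parts (a)--(c) of Lemma~\ref{l:barrier} hold with the same proofs, $W$ being replaced by the width.

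For $m\le M$, the Fej\'er weight $f_m(a)=(mM)^{-1}|\sum_{j<m}e^{2\imath\pi aj/M}|^2$ has total mass one, and
\begin{equation}\label{eq:ims}
Y[\omega*f_m]=m^{-1}\sum_I\one_IY[\omega]\one_I,\qquad m^{-1}\sum_I\one_I=1 .
\end{equation}
Here $I$ runs over the $M$ arcs of $m$ consecutive frequencies, and $\one_I$ is the corresponding projector.

\begin{lemma}\label{l:rough}
Suppose that $\omega$ is supported on an arc of $y$ points and that $|\omega|\le\beta/y$. Then for every even integer $q\ge\log d$,
\[
\bigl(\EE\|Y[\omega]\|^q\bigr)^{1/q}\le C\beta\Bigl(\sqrt{n(d/y+q)}+d/y+q\Bigr).
\]
In particular, the events $\|Y\|\le C\nu$ and $\|R_0-n\|\le C\nu$ are overwhelming.
\end{lemma}

\begin{proof}
By Wick's formula, every product of entries of $XX^*-n$ has a nonnegative mean. Hence $\EE\tr Y[\omega]^q$ is a polynomial in $\omega$ with nonnegative coefficients. With $m=\lfloor M/y\rfloor$, the weight $|\omega|$ is bounded by a translate of $C\beta f_m$, so that
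\[
\EE\|Y[\omega]\|^q\le(C\beta)^q\,d\,\EE\|Y[f_m]\|^q .
\]
By \eqref{eq:ims}, $\|Y[f_m]\|\le\max_I\|\one_I(GG^*-n)\one_I\|$. A centered Wishart matrix of size $k$ has a spectral norm whose $L^q$ norm is at most $C(\sqrt{n(k+q)}+k+q)$ \cite[Th.~4.6.1]{versh}. Since $(dM)^{1/q}\le e^2$, the result follows.
\end{proof}

Given a small $\eps>0$, we set
\[
K'=K+2\lceil\eps K\rceil,\qquad m=\lceil\eps^{-3}M/K\rceil,\qquad c_\eps=\frac{K'}{(1-\eps^2)K}.
\]
We let $\omega'$ be the uniform probability on $[-\lceil\eps K\rceil,K+\lceil\eps K\rceil)$. Up to conjugation by a power of $\tau$, the matrix $Y'=Y[\omega']$ is the model $(M,K',w)$.

\begin{lemma}\label{l:loc}
Assume that $K\ge\eps^{-4}$ and $K'\le M$. Then $\omega_K\le c_\eps\,\omega'*f_m$, and with overwhelming probability,
\[
Y\preceq m^{-1}\sum_I\one_IY'\one_I+C\sqrt\eps\,\nu .
\]
If $W=o(\ell)$, one may replace $Y'$ by $Y$.
\end{lemma}

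\begin{proof}
We have $f_m(a)\le M/(4m|a|^2)$, so $f_m$ gives mass at most $\eps^2$ to $\{|a|>\lceil\eps K\rceil\}$. It follows that $\varpi=c_\eps\omega'*f_m-\omega_K$ is nonnegative. Its mass is $O(\eps)$.

On the $2\lceil\eps K\rceil$ points next to either end of $[0,K)$, we have $\varpi\le C/K$. At any other point, at distance $y\ge0$ from $[0,K)$, we have $\varpi\le C\eps^2K^{-1}(1+y/K)^{-2}$. Apply Lemma~\ref{l:rough} to the two end pieces, and to the rest cut into arcs of length $K$. This gives $\|Y[\varpi]\|\le C(\sqrt\eps\,\nu+W)$ with overwhelming probability.

On the other hand, $Y[\varpi]\succeq-C\eps n$ because $\varpi\ge0$. Since $\min(\eps n,W)\le\sqrt\eps\,\nu$, we obtain $Y[\varpi]\succeq-C\sqrt\eps\,\nu$. We conclude by \eqref{eq:ims}, using $c_\eps=1+O(\eps)$ and $\|Y'\|\le C\nu$. Finally, Lemma~\ref{l:rough} gives $\|Y'-Y\|\le C(\sqrt\eps\,\nu+W)$ in the same way, whence the last assertion.
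\end{proof}

\subsection*{Bilinear forms}

\begin{lemma}\label{l:mp}
Let $F(x)=f((x-n)/\nu)$, where $f(0)$ and the Lipschitz constant of $f$ are bounded. Uniformly over deterministic unit vectors $u,u'\in\CC^L$ and $v,v'\in\CC^{nK}$,
\begin{gather*}
u^*F(R_0)u'=u^*u'\int F\,d\mu+o_P(1),\qquad u^*F(R_0)H_0v=o_P(\sqrt\nu),\\
v^*H_0^*F(R_0)H_0v'=v^*v'\,\frac Wn\int xF(x)\,\mu(dx)+o_P(\nu).
\end{gather*}
Moreover, $\EE|(R_0-n)u|^2=nW$ and $\EE|H_0v|^2=W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:rough}, it is enough to treat polynomials $f$. By Wick's formula, $\EE(R_0-n)^k$ is diagonal, and its entry $(i_1,i_1)$ is $K^{-k}\sum_\pi n^{\#\pi}\mathsf n(\pi)$. The sum runs over the permutations $\pi$ of $\ZZ_k$ without fixed points, and $\#\pi$ is the number of cycles. The integer $\mathsf n(\pi)$ counts the $i_2,\dots,i_k\in[0,L)$ and $a_1,\dots,a_k\in[0,K)$ such that
\[
i_{t+1}+a_t=i_{\pi(t)}+a_{\pi(t)}\qquad(t\in\ZZ_k).
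\]
Let $q$ be the number of cycles of $t\mapsto\pi(t-1)$. Given the $a_t$, one index $i_t$ in each of these cycles determines the others. Consider the connected graph whose vertices are these cycles, and whose edge $t$ joins the cycle of $t$ to that of $t+1$. Summing the equations along a cycle shows that $(a_t)$ is a flow on this graph, so it is determined by its values off a spanning tree. Thus
\[
K^{-k}\mathsf n(\pi)\le K^{-k}L^{q-1}K^{k-q+1}=W^{q-1}.
\]
Recall that $\#\pi+q\le k+1$, with equality exactly for noncrossing $\pi$ \cite{ns}. For these, the bound is attained by taking $a_t$ constant on the cycles of $\pi$. The noncrossing terms therefore add up to $\int(x-n)^kd\mu$. Since $\#\pi\le k/2$, every other term is $O(\nu^k/\Lambda)$. For $k=2$ we get exactly $nW$, and $\EE H_0^*H_0=W$ is immediate.

The map $X\mapsto H_0$ is $1$-Lipschitz. On the event $\|R_0-n\|\le C\nu$, the form $u^*F(R_0)u'$ is therefore Lipschitz in $X$, with constant
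\begin{equation}\label{eq:lip}
O\bigl(\sqrt{n+\nu}/\nu\bigr)=O(\Lambda^{-1/2}).
\end{equation}
Gaussian concentration applies to a Lipschitz extension, whose mean differs from the true mean by $o(1)$ by Lemma~\ref{l:rough}. This proves the first statement.

If $W=o(\nu)$, the other two follow from $\EE|H_0v|^2=W$. If $W\asymp\nu$, then $n=O(\nu)$ and the same concentration applies, so only the means are needed. The mixed form is odd in $X$. The matrix $\EE(H_0^*H_0)^k$ is diagonal, and its entries are counted as above, with all permutations allowed, and with $a_1$ and one snapshot index fixed instead of $i_1$. Each term is at most $n^{\#\pi-1}W^q$, with equality for noncrossing $\pi$. The sum is $(W/n)\int x^kd\mu+o(\nu^k)$.
\end{proof}

\section{Smoothed Covariance Matrices: First Order Behavior}\label{s:first}

\subsection*{The largest eigenvalues of the noise}

We first explain \eqref{eq:def} informally. Let $\lambda=\rho(E)$. The integral of $\exp(-u^*(\lambda-R_0)u)$ diverges exactly when $R_0$ has an eigenvalue at least $\lambda$. After averaging over the noise, the integrand has a stable well in which $u$ is white. Multiplying the covariance of $u$ by $I+A$ costs $\Psi_E(A)$. An eigenvalue above $\lambda$ opens a free path out of this well, so it should occur with probability $e^{-\Delta(E)}$ in a given frequency band. When $W=O(\ell)$ there are $N^{1-o(1)}$ independent bands, which leads to the equation $\Delta(E)=\log N$.

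\begin{theorem}\label{t:edge}
Under Assumptions \ref{a:dim} and \ref{a:noise}, for every fixed $k$,
\[
\lambda_k(R_0)=\rho(E_*)+o_P(\nu).
\]
\end{theorem}

The next statement evaluates $E_*$. It is proven in \ref{ap:regimes}.

\begin{corollary}\label{c:regimes}
\begin{enumerate}
\item[(a)] If $W\gg\ell$, then $E_*\sim\sqrt{nW}\gg\Eit$.
\item[(b)] If $W\asymp\ell$, then $E_*\ge(1+c)\max(\sqrt{nW},\Eit)$.
\item[(c)] If $1\ll W\ll\ell$, then $E_*\sim\Eit$.
\item[(d)] If $W\asymp1$, then $E_*\sim e_{\max}$ and $(N/L)E_*\ge(1+c)\Eit$. If moreover $n=o(\ell)$ and $K\sim L$, then $(N/L)E_*/\log N\to1.3739\ldots$
\end{enumerate}
The number $\kappa(E_*)$ tends to $0$ in case (a), stays away from $0$ and $1$ in case (b), and tends to $1$ in cases (c) and (d).
\end{corollary}

In the proof of Theorem~\ref{t:edge}, $Y$ is the model $(N,K,1)$ and $\Pi_L=J_0^*J_0$. The lower bounds use the following consequence of Ky Fan's inequality and of $\|Y\|\le C\nu$. If $x\ge c\nu$, and if a projector $\Theta$ of large fixed rank $q$ satisfies $\tr(\Theta\Pi_LY\Pi_L)\ge qx$, then
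\begin{equation}\label{eq:kyfan}
\lambda_k(R_0)-n\ge x-Ck\nu/q .
\end{equation}

\subsection*{Proof of Theorem \ref{t:edge} when $W=o(\ell)$}

By Lemma~\ref{l:barrier}, $\rho(E_*)=n+e_{\max}+o(\nu)$. For $u\in\CC^N$, let $C_u=K^{-1/2}[\tau^{-a}u]_{a<K}$ and $T_u=C_u^*C_u$. Then $u^*Yu$ has the law of $\xi_{T_u}$. If $u=\Pi_Lu$, then $T_u$ is the transpose of $\cT(uu^*)$.

Fix $\eps$, and write a unit vector as $u=x+y+z(u)$. Here $x=\Pi_Lu$, and $y$ is the part of $u$ on the $2\lceil\eps K\rceil$ sites next to $[0,L)$. We have $\|C_u\|_F=|u|$, and Young's inequality gives $\|C_y\|\le C\sqrt\eps$. Hence $\|C_uC_u^*-C_xC_x^*\|_F\le C(\sqrt\eps+|z(u)|)$. By Bernstein's inequality and Lemma~\ref{l:chi}, with probability $1-O(N^{-1-\eps})$,
\begin{equation}\label{eq:net}
|u^*Yu-x^*Yx|\le C_0\nu\bigl(\sqrt\eps+|z(u)|\bigr),\qquad
x^*Yx\le e_{\max}+C_0\eps\nu .
\end{equation}
Since $m=o(\ell)$, the unit spheres of the ranges of the $\one_I$ have $\eps$-nets of total size $N^{1+o(1)}$. After increasing $C_0$, the bounds \eqref{eq:net} thus hold on all these spheres with probability tending to one.

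Now let $u=\Pi_Lu$ be any unit vector, and put $u_I=\one_Iu$. The average $m^{-1}\sum_I|u_I(i)|^2$ is the convolution of $f_m$ with $|u(\cdot)|^2$. Therefore
\[
m^{-1}\sum_I|u_I|^2=1,\qquad m^{-1}\sum_I|z(u_I)|^2\le\eps^2 .
\]
Lemma~\ref{l:loc} and \eqref{eq:net} give $u^*Yu\le e_{\max}+C\sqrt\eps\,\nu$. This is the upper bound.

For the lower bound, let $u$ achieve $e_{\max}$. The matrix $T_u$ is linear in the squared moduli of the Fourier coefficients of $u$, so $T_u=m^{-1}\sum_IT_{u_I}$. Since $e$ is subadditive, one of the vectors $v=u_I/|u_I|$ satisfies
\[
e(T_v)-C_0\nu|z(v)|\ge e_{\max}-C_0\eps\nu .
\]
Shift the frequencies of $v$ by multiples of $m$. This gives $\lfloor N/m\rfloor$ orthonormal vectors $v_i$ with $|z(v_i)|=|z(v)|$, for which the $v_i^*Yv_i$ are independent copies of $\xi_{T_v}$. By Lemma~\ref{l:chi}, the number of those that exceed $(1-\eps)e(T_v)$ tends to infinity in probability. For each of them, \eqref{eq:net} gives $v_i^*\Pi_LY\Pi_Lv_i\ge e_{\max}-C\sqrt\eps\,\nu$. We conclude by \eqref{eq:kyfan}. \qed

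\subsection*{Proof of Theorem \ref{t:edge} when $W\ge c\ell$}

We need two propositions, proven in \ref{ap:ldp} and \ref{ap:comp}. The first one treats a circular model of fixed shape. The second one says that the barrier essentially depends only on the width.

\begin{proposition}\label{p:ldp}
Assume $W\ge c\ell$. Consider a circular model $Y_1$ with fixed parameters $M_1,K_1$, width $W_1\asymp W$ and barrier $\Delta_1$. Let $\rho_1$ be defined as $\rho$, with $W_1$ in place of $W$. If $E\asymp\nu$ and $E\ge(1+c)\sqrt{nW_1}$, then for every $\delta>0$,
\begin{align*}
\PP\bigl(n+\lambda_1(Y_1)\ge\rho_1(E)\bigr)&\le e^{-\Delta_1(E)+o(W)},\\
\PP\bigl(n+\lambda_1(Y_1)\ge\rho_1(E)-\delta\nu\bigr)&\ge e^{-\Delta_1(E)-o(W)} .
\end{align*}
\end{proposition}

We say that two circular models are \emph{$\eta$-close} if $K_i\ge1/\eta$ and $M_i/K_i\ge1/\eta$ for $i=1,2$, and if their widths satisfy $|W_1/W_2-1|\le\eta$.

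\begin{proposition}\label{p:comp}
For every $\delta>0$ there is $\eta>0$ such that the barriers of two $\eta$-close models satisfy $\Delta_1((1+\delta)E)\ge\Delta_2(E)$ for all $n$ and $E$.
\end{proposition}

Close models also have close blocks. Identify $\mathsf e_j$ with the function $x\mapsto e^{-2\imath\pi\theta_j\lfloor K_ix\rfloor}$ in $L^2[0,1]$. For $D\ge1$, $j\le DW_i$ and $j\le W_iy\le j+1$, we have
\begin{equation}\label{eq:frame}
\|\mathsf e_j-e^{-2\imath\pi y\,\cdot}\|_{L^2}\le C\eta D .
\end{equation}
On the first $O(DW)$ indices, the two masks therefore differ by a Schur multiplier of norm $O(\eta D)$. Build both models from the same rows of $G$. Then, with overwhelming probability,
\begin{equation}\label{eq:blocks}
\text{their blocks on these indices differ in norm by }O(\eta D^2\nu).
\end{equation}

Let $\Delta^c$ be the barrier of $Y$. Padding a matrix with zeros shows that $\Delta^c\le\Delta$. Conversely, let $A$ be the $L\times L$ corner of the circulant matrix with profile $p$. Then $\tr h(tA)\le\tr h(tp)$ by interlacing, and
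\[
\cT(A)=N^{-1}\bigl[L-|a-a'|\bigr]_{a,a'}\circ T(p)\succeq\frac{L-K}{N}\,T(p),
\]
because $[K-|a-a'|]\succeq0$. Since $K=o(N)$, we get
\begin{equation}\label{eq:circ}
\Delta((1-o(1))E)\le\Delta^c(E)\le\Delta(E).
\end{equation}
Below we fix a small $\delta$, then a much smaller $\eps$, then a large integer $K_1$. We take $M_1=K_1^2$ and $D=C\eps^{-3}$.

\emph{Upper bound.} Let $E=(1+\delta)^4E_*$, and assume first that $K\to\infty$. Choose $w$ so that the model $Y_1=(M_1,K_1,w)$ has width $N/K'+O(1)$. By \eqref{eq:circ}, Proposition~\ref{p:comp} and Lemma~\ref{l:barrier},
\[
\Delta_1(E)\ge\max\bigl((1+\delta)\ell,\ cW\bigr).
\]
Also $\rho_1(E)=\rho(E)+O(\eps\nu)$. By \eqref{eq:blocks} and Proposition~\ref{p:ldp}, each of the $N$ blocks $\one_IY'\one_I$ has an eigenvalue above $\rho(E)-n+C\eps\nu$ with probability $o(1/N)$. Lemma~\ref{l:loc} then gives $\lambda_1(R_0)\le\rho(E)+C\sqrt\eps\,\nu$ with probability tending to one.

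If $K$ is constant, compare $Y$ directly with the first $N$ indices of the model $(M_1,K,\lceil N/M_1\rceil)$. The vectors $\mathsf e_j$ differ by $O(K/M_1)$, and $\|GG^*-n\|\le C\nu$ with overwhelming probability. The same conclusion follows from $\Delta_1(E)\ge cW$.

\emph{Lower bound.} If $E_*\sim\sqrt{nW}$, then $n\ge cW$, and $\mu$ gives a mass bounded away from zero to the interval of length $\delta\nu$ below its edge. In this case the bound follows from Lemma~\ref{l:mp}, averaged over a basis.

Otherwise $E_*\ge(1+c)\sqrt{nW}$, and Lemma~\ref{l:barrier}(c) forces $W\asymp\ell$. Let $E=(1+\delta)^{-3}E_*$. This time, choose $w$ so that the enlarged model $Y_1'$ has width $N/K+O(1)$. Then $\Delta_1(E)\le\ell/(1+\delta)$. Apply Proposition~\ref{p:ldp} and Lemma~\ref{l:loc} to $Y_1$. The $M_1$ blocks of $Y_1'$ have the same law, so each of them has an eigenvalue above $x=\rho(E)-n-C\sqrt\eps\,\nu$ with probability at least $N^{-1+\delta/2}$. By \eqref{eq:blocks}, a block of $Y$ of the same size has this property with probability at least $N^{-1+\delta/3}$, after increasing $C$.

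The matrix $Y$ has $N^{1-o(1)}$ disjoint blocks of this size, and they are independent. Hence, for every fixed $q$, $\lambda_q(Y)\ge x$ up to an error $o_P(\nu)$, by the argument that gave \eqref{eq:kyfan}. Let $\Theta$ project on the $q$ leading eigenvectors of $Y$, ties being broken uniformly. Its law is invariant under $\tau$, so $\EE\tr\Theta(1-\Pi_L)=q(K-1)/N\to0$. Thus $\tr(\Theta\Pi_LY\Pi_L)\ge qx-o_P(\nu)$, and \eqref{eq:kyfan} ends the proof. \qed

\subsection*{Outliers and their eigenvectors}

Write $H(P)=U\Omega V^*$, where $U=[u_1,\dots,u_r]$ and $V$ are isometries, the columns of $U$ span the same space as the $b_L(\varphi_k)$, and $\Omega^2=\diag(E_1\ge\dots\ge E_r)$. Let $\Pi=UU^*$. With $B=[b_L(\varphi_k)]_k$ and $S=[s_k]_k$, a direct computation gives
\begin{equation}\label{eq:signal}
H(P)H(P)^*=\frac LN\,B\bigl(S^*S\circ\Gamma\bigr)B^*,\qquad
\Gamma_{kl}=\frac1K\sum_{a<K}e^{-\imath a(\varphi_k-\varphi_l)} .
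\end{equation}
For one source, $E_1=(L/N)|s_1|^2$.

\begin{theorem}\label{t:spike}
Assume in addition that $E_1=O(\nu)$. Then
\[
\lambda_k(R)=\rho(\max(E_k,E_*))+o_P(\nu)\quad(k\le r),\qquad
\lambda_{r+1}(R)=\rho(E_*)+o_P(\nu).
\]
Moreover, for every fixed $\eps>0$,
\[
|\widehat\Pi u_k|^2=o_P(1)+
\begin{cases}
\kappa(E_k)&\text{if }E_k\ge(1+\eps)E_*,\\
0&\text{if }E_k\le(1-\eps)E_* .
\end{cases}
\]
\end{theorem}

The overlap therefore jumps by $\kappa(E_*)$ at the threshold. With Corollary~\ref{c:regimes}, this gives the table of the introduction.

\begin{proof}
Put $Z=H_0V$ and $\Phi=U\Omega+Z$, so that
\begin{equation}\label{eq:decomp}
R=R_0-ZZ^*+\Phi\Phi^* .
\end{equation}
Let $z=\rho(E)$ with $|E|>\sqrt{nW}$ and $|z-n|=O(\nu)$. Suppose that either $\Im z\asymp\nu$, or $E$ is real and $E\ge(1+\eps)E_*$. Let $Q=(z-R_0)^{-1}$, and let $b$ be a deterministic unit vector. By Theorem~\ref{t:edge}, Lemma~\ref{l:mp} and \eqref{eq:stieltjes},
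\[
b^*QU=\frac{b^*U}{E+W}+o_P(\nu^{-1}),\quad b^*QZ=o_P(\nu^{-1/2}),\quad
Z^*QZ=\frac WE+o_P(1).
\]
By Woodbury's identity, $Q'=(z-R_0+ZZ^*)^{-1}$ satisfies the same estimates, with $W/(E+W)$ in place of $W/E$. Hence
\[
\Phi^*Q'\Phi=\frac{\Omega^2+W}{E+W}+o_P(1).
\]
For real $z$, the number of eigenvalues of $R$ above $z$ is the number of eigenvalues of this matrix above $1$. It equals $\#\{k:E_k>E\}$ when $E$ stays at distance $c\nu$ from the $E_k$. Together with $\lambda_k(R)\ge\lambda_{k+r}(R_0)$ and Theorem~\ref{t:edge}, this locates the eigenvalues.

For nonreal $z$, a second use of Woodbury's identity gives
\begin{equation}\label{eq:spectral}
b^*(z-R)^{-1}u_k=\frac{E\ b^*u_k}{(E+W)(E-E_k)}+o_P(\nu^{-1}).
\end{equation}
Take $b=u_k$, and pass to a subsequence along which $W/\nu$, $nW/\nu^2$, $E_*/\nu$ and $E_k/\nu$ converge. Then \eqref{eq:spectral} identifies the limit of the spectral measure of $(R-n)/\nu$ at $u_k$. If $E_k\le(1-\eps)E_*$, the right-hand side is real, analytic and $O(1/\nu)$ for $z>\rho(E_*)$. The limit thus has no mass at or above the point corresponding to $\rho(E_*)$. If $E_k\ge(1+\eps)E_*$, its only mass there is an atom corresponding to $\rho(E_k)$, of weight $\rho'(E_k)E_k/(E_k+W)=\kappa(E_k)$. The result follows from the location of the eigenvalues.
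\end{proof}

\section{The Smoothed MUSIC Algorithm}\label{s:music}

\subsection*{Description of the estimator}

The angles are the points where $\chi(\varphi)=b_L(\varphi)^*\Pi b_L(\varphi)$ equals one. Let $\hat u_k$ be the eigenvectors of $R$. With the weights introduced in \cite{hlmnv,plv}, one estimates $\chi$ by
\[
\hat\chi(\varphi)=b_L(\varphi)^*\widehat\Theta\, b_L(\varphi),\qquad
\widehat\Theta=\sum_{k=1}^r\frac{\hat u_k\hat u_k^*}{\kappa(\hat E_k)},
\]
where $\hat E_k$ is the larger root of $\rho(E)=\lambda_k(R)$. Plain MUSIC uses $\widehat\Pi$ instead of $\widehat\Theta$. In both cases, we denote by $\hat\varphi_k$ a highest point of the estimated function among the angles that are at least as close to $\varphi_k$ as to any other source.

\subsection*{First order analysis}

By Theorem~\ref{t:spike}, $\widehat\Pi$ misses a direction of the signal subspace when $E_r\le(1-\eps)E_*$. Above $E_*$, the algorithm works, even for sources that are a fraction of a beamwidth apart.

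\begin{theorem}\label{t:music}
Assume that the angles are at mutual distance at least $c/N$ on the circle, that $E_1=O(\nu)$, and that $E_r\ge(1+\eps)E_*$. Then $\sup_\varphi|\hat\chi(\varphi)-\chi(\varphi)|\to0$ and $N(\hat\varphi_k-\varphi_k)\to0$ in probability.
\end{theorem}

\begin{proof}
Distinct exponentials are linearly independent on $[0,1]$. By compactness, the Gram matrix of $r+1$ or fewer steering vectors at mutual distance at least $\delta/N$ is therefore bounded below. Hence $\chi\le1-c_\delta$ at distance at least $\delta/N$ from the sources, and the second assertion follows from the first. This also shows that $\|P\|^2=O(\nu)$, and that each $u_k$ is a combination of the $b_L(\varphi_l)$ with bounded coefficients.

By Theorem~\ref{t:spike}, with probability tending to one, $\widehat\Theta=f((R-n)/\nu)$ for a deterministic bounded Lipschitz function $f$. By \eqref{eq:spectral},
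\begin{equation}\label{eq:pointwise}
b^*\widehat\Theta U=b^*U+o_P(1)
\end{equation}
for every deterministic sequence of unit vectors $b$. In particular, $\widehat\Theta^{1/2}U$ is asymptotically an isometry onto the range of $\widehat\Pi$. Thus $\widehat\Theta=\widehat\Theta UU^*\widehat\Theta+o_P(1)$ in norm. It remains to show that \eqref{eq:pointwise} is uniform over $b=b_L(\varphi)$. For this we may approximate $f$ by a polynomial of fixed degree $q$.

We work in the Fourier basis of $\CC^N$. With overwhelming probability, all entries of $\Sigma\Sigma^*-n$ are $O(\nu)$. The entries $(j,j')$ of $\Pi_L$ and of $W^{-1}\cK[\omega_K]$ are $O((1+|j-j'|)^{-1})$. The entries of $(R-n)/\nu$, padded with zeros, are therefore at most
\[
CW\ell^2(1+|j-j'|)^{-1}\le C\Lambda^3(1+|j-j'|)^{-1}.
\]
Let $\mathcal A(y)$ be the set of indices within distance $y$ of a source. The block of this matrix from $\mathcal A(y)$ to the complement of $\mathcal A(\Lambda^7y)$ has Frobenius norm $O(\Lambda^{-1/2})$. Moreover, $u_k$ has mass $o(1)$ outside $\mathcal A(\Lambda)$. By induction, $f((R-n)/\nu)u_k$ has mass $o_P(1)$ outside $\mathcal A(\Lambda^{7q+1})$.

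Both sides of \eqref{eq:pointwise} are thus uniformly small when $\varphi$ is at distance more than $C\Lambda^{7q+1}/N$ from the sources. The remaining angles have a $(N\Lambda)^{-1}$-net with $\Lambda^{O(1)}$ points. By \eqref{eq:lip}, the Lipschitz extension of the form deviates by $\eta$ at a given point with probability at most $2e^{-c\eta^2\Lambda}$. A union bound concludes.
\end{proof}

\subsection*{Optimal smoothing}

When $1\ll W\ll\ell$, no weights are needed, and neither is any upper bound on the energies. The sources may be fully correlated. Part (b) below is a standard truncated second moment argument \cite{is}; for the threshold of maximum likelihood when $n=1$, see \cite{qk}.

\begin{theorem}\label{t:opt}
Fix $\eps\in(0,1)$, and let $n\ge1$ depend on $N$ in any way.
\begin{enumerate}
\item[(a)] Assume that $1\ll W\ll\log N$, that the angles are fixed and distinct, and that $|s_k|^2\ge(1+\eps)\Eit$ for all $k$. Then $\|\widehat\Pi-\Pi\|\to0$, and plain MUSIC satisfies $N(\hat\varphi_k-\varphi_k)\to0$, in probability.
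\item[(b)] Let $s$ be uniform on a sphere $|s|^2=E\le(1-\eps)\Eit$. Let $\varphi$ be independent of $s$ and uniform on the points of $(2\pi/N)\ZZ$ in a fixed arc. Then the total variation distance between the laws of $b_N(\varphi)s^*+X$ and $X$ tends to $0$.
\end{enumerate}
\end{theorem}

By (b), no procedure can tell below $\Eit$ which of two disjoint arcs contains the source. By Corollary~\ref{c:regimes}, the threshold $(N/L)E_*$ of MUSIC is equivalent to $\Eit$ if and only if $1\ll W\ll\log N$.

\begin{proof}
(a) In \eqref{eq:signal}, $B^*B$ and $\Gamma$ tend to $I_r$. By Schur's product theorem, $S^*S\circ\Gamma\succeq\lambda_r(\Gamma)\diag(|s_k|^2)$. Hence $E_r\ge(1+\eps/2)E_*$ for $N$ large.

By Lemma~\ref{l:mp}, $\|Z\|^2=o_P(\nu)$ and $\|(R_0-n)U\|=o_P(\nu)$. The projector $\Pi'$ on the range of $\Phi=(U+Z\Omega^{-1})\Omega$ therefore satisfies $\|\Pi'-\Pi\|=o_P(1)$, and \eqref{eq:decomp} becomes
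\[
R-n=\Phi\Phi^*+(1-\Pi')(R_0-n)(1-\Pi')+o_P(\nu).
\]
The $r$ nonzero eigenvalues of the first term are at least $(1-o_P(1))E_r$. The eigenvalues of the second are at most $E_*+o_P(\nu)$ by Theorem~\ref{t:edge}. The Davis--Kahan theorem \cite{dk} gives $\|\widehat\Pi-\Pi'\|\to0$. The claim on the angles follows as in Theorem~\ref{t:music}.

(b) In the Fourier basis, $s^*$ is added to one row of $G$, chosen among $q\asymp N$ rows. The likelihood ratio is $q^{-1}\sum_j\mathcal L(|G_j|^2)$, where $\mathcal L$ is increasing and has mean one. Let $y=n+(1-\eps/2)\Eit$. By Lemma~\ref{l:chi},
\[
\mathcal L(y)\le1/\PP(|G_1|^2\ge y)\le N^{1-\eps/4}.
\]
Restrict each term to the event $|G_j|^2\le y$. The truncated average has mean $\PP(|G_1+s^*|^2\le y)\to1$ and variance $O(N^{-\eps/4})$. The likelihood ratio therefore tends to $1$ in $L^1$.
\end{proof}

\section{Second Order Analysis of the Smoothed Estimator}\label{s:clt}

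\begin{theorem}\label{t:clt}
In the setting of Theorem \ref{t:opt}(a), assume that $W\ll\sqrt{\log N}$ and that all the $|s_k|^2$ have the same order. Then the plain MUSIC estimates satisfy
\[
\left[\frac{N|s_k|^2}{\sqrt{6(|s_k|^2+n)}}\,(\hat\varphi_k-\varphi_k)\right]_{k=1}^r
\xrightarrow[N\to\infty]{\mathcal D}\cN(0,I_r).
\]
\end{theorem}

\begin{remark}[Efficiency]
The variance $6(E+n)/(N^2E^2)$ is the large array form of the stochastic Cram\'er--Rao bound for a Gaussian source of mean energy $E$ \cite{sn}. The estimator of \cite{hlmnv} approaches it only when $E^2\gg nN$. Here it is reached for every $E\ge(1+\eps)\Eit$. We do not quantify the error terms of our theorems. Those near the threshold are governed by $\log N$ and should be expected to decay slowly.
\end{remark}

\begin{proof}
Let $E$ be the common order of the energies and $\sigma^2=(E+n)/E^2$. Then $\sigma^2=O(1/\ell)$, so $W\sigma^2=o(\sigma)$. Put $A=U\Omega^2U^*$ and
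\[
\cN=R-n-A=R_0-n+U\Omega Z^*+Z\Omega U^* .
\]
By Lemma~\ref{l:mp}, $\|\cN\Pi\|=O_P(E\sqrt W\sigma)$. We use block indices $1$ and $2$ for the range and the kernel of $\Pi$. By Theorem~\ref{t:edge}, the spectrum of $\cN_{22}=(R_0-n)_{22}$ lies at least $cE$ below $\lambda_r(R)-n$. By the Davis--Kahan theorem, the range of $\widehat\Pi$ is the graph of an operator $\Xi$ from the range to the kernel of $\Pi$, with $\|\Xi\|=O_P(\sqrt W\sigma)$. The invariance of this graph reads
\[
\cN_{21}+\cN_{22}\Xi=\Xi(A+\cN_{11}+\cN_{12}\Xi).
\]
For a deterministic unit vector $v$ in the kernel of $\Pi$, we have $|\cN_{22}v|=O_P(\sqrt{nW})$. Denoting by $A^+$ the pseudo-inverse, we get
\begin{equation}\label{eq:xi}
v^*\Xi=v^*\cN A^++O_P(W\sigma^2).
\end{equation}

Set $x=\sqrt{(L^2-1)/12}\,(\varphi-\varphi_k)$ and $b_k=b_L(\varphi_k)$. Up to a phase factor, $b_L(\varphi)=b_k+xd_k+O(x^2)$, where $d_k$ is a unit vector and $|\Pi d_k|=o(1)$. The estimate $\hat x_k=o_P(1)$ minimizes $|(1-\widehat\Pi)b_L(\varphi)|$. Comparing with $x=0$ gives $\hat x_k=O_P(\|\Xi\|)$. Since $(1-\widehat\Pi)b_k=-\Xi b_k+O(\|\Xi\|^2)$, the stationarity condition yields
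\begin{equation}\label{eq:xhat}
(1+o_P(1))\,\hat x_k=\Re(d_k^*\Xi b_k)+O_P(W\sigma^2).
\end{equation}

For deterministic $v$ and $v'$, the form $v^*\cN v'$ is the average over $a$ of
\[
(J_a^*v)^*(\Sigma\Sigma^*-\EE\Sigma\Sigma^*)(J_a^*v').
\]
Each of these terms has standard deviation $O(E\sigma|v||v'|)$. Deterministic changes of relative size $o(1)$ in the vectors are thus negligible. We use three such changes. First, $A^+b_k=b_k/|s_k|^2+o(1/E)$ by \eqref{eq:signal}. Second, $(1-\Pi)d_k=d_k+o(1)$. Third, since $K=o(N)$, there is an orthonormal family $(\tilde b_k,\tilde d_k)_{k\le r}$ in $\CC^N$ such that, uniformly in $a$,
\[
J_a^*b_k=e^{\imath a\varphi_k}\tilde b_k+o(1),\qquad
J_a^*d_k=e^{\imath a\varphi_k}\tilde d_k+o(1).
\]
This family satisfies $P^*\tilde b_k=s_k+o(\sqrt E)$ and $P^*\tilde d_k=o(\sqrt E)$. From \eqref{eq:xi} and \eqref{eq:xhat} we obtain
\[
\hat x_k=|s_k|^{-2}\,\Re\bigl[(X^*\tilde d_k)^*(X^*\tilde b_k+s_k)\bigr]+o_P(\sigma).
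\]
Conditionally on the $X^*\tilde b_k$, the $r$ real parts are independent centered Gaussian variables. Their variances are $\frac12|X^*\tilde b_k+s_k|^2=\frac12(n+|s_k|^2)(1+o_P(1))$. Since $N(\hat\varphi_k-\varphi_k)\sim\sqrt{12}\,\hat x_k$, the theorem follows.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:ldp}}\label{ap:ldp}

We drop the index $1$ and write $R=n+Y$. Thus $M$ and $K$ are fixed, $W=d/K\asymp w$, and $\nu^2\asymp w(n+w)$. Put $\lambda=\rho(E)$ and $t_0=1/(E+W)\asymp1/\nu$. The distance from $\lambda$ to the edge of $\mu$ is of order $\nu$. For $a\in\ZZ_M$, let $\one_a$ project on the $w$ indices of frequency $a/M$. Profiles are viewed as vectors indexed by $\ZZ_M$.

\subsection*{A good event}

Take finitely many functions $F$ as in Lemma~\ref{l:mp}. There is an event $\cG$, with $w^{-1}\log\PP(\cG^c)\to-\infty$, on which $\|Y\|\le\nu\log w$ and
\[
w^{-1}\tr(\one_aF(R))=\int F\,d\mu+o(1)\quad\text{for all }a .
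\]
Indeed, the bound $\|GG^*-n\|\le\nu\log w$ fails with probability at most $e^{-cw\log w}$. Where it holds, these traces are Lipschitz in $G$ with constant $O(\sqrt{\log w}/w)$. Their means do not depend on $a$, by symmetry, and they are given by the count in the proof of Lemma~\ref{l:mp}, read modulo $M$. Gaussian concentration gives the claim.

\subsection*{A random measure}

Consider the measure on $\CC^d$
\[
\mathfrak m(du)=e^{nKh(W/E)}(\pi t_0)^{-d}e^{-u^*(\lambda-R)u}\,du .
\]
One has $W\int\log(t_0(\lambda-x))\,\mu(dx)=nh(W/E)$. Indeed, both sides vanish at $E=\infty$, and they have the same derivative by \eqref{eq:stieltjes}. Hence, if $x$ lies between the edge of $\mu$ and $\lambda-c\nu$, then on $\cG$,
\begin{equation}\label{eq:det}
e^{nKh(W/E)}\det\bigl(t_0(\lambda-\min(R,x))\bigr)^{-1}=e^{o(w)} .
\end{equation}

Define $t(u)$ and $p(u)$ by $|\one_au|^2=wt_a=wt_0(1+p_a)$. Then $\EE e^{u^*Ru}=\det(1-T(t))^{-n}$ when $\|T(t)\|<1$. Moreover, $1-T(t)=t_0(E-T(p))$ and $\lambda-1/t_0=n/(Et_0)$. Together with the Gamma density, these identities show that under $\EE\mathfrak m$, the vector $p(u)$ has density
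\begin{equation}\label{eq:annealed}
\exp\bigl(-\Psi_E(p)+O(\log w)\bigr),\qquad
\Psi_E(p)=w\sum_ah(p_a)-g_E(T(p)),
\end{equation}
uniformly on compact subsets of $(-1,\infty)^M$.

\subsection*{Upper bound}

We work on $\cG\cap\{\lambda_1(R)\ge\lambda\}$. Let $v$ be a leading unit eigenvector, and put $\psi_a=|\one_av|^2$. Let $x$ be halfway between the edge of $\mu$ and $\lambda$, and let $Q=(\lambda-\min(R,x))^{-1}$. Write $u=u_\perp+zv$ with $u_\perp\perp v$. Then $u^*(\lambda-R)u\le u_\perp^*Q^{-1}u_\perp$, and \eqref{eq:det} gives
\[
\mathfrak m(du)\ge e^{o(w)}\,\gamma(du_\perp)\,t_0^{-1}dz,
\]
where $\gamma$ is the Gaussian probability on $v^\perp$ with covariance $Q$. Put $|z|^2=wt_0y$. We have $\|Q\|\le Ct_0$ and $\tr(\one_aQ)\sim wt_0$. So on a set of $\gamma$-measure at least $1/2$, $p(u)=y\psi+o(1)$, uniformly for bounded $y$.

Let $y_*$ be the peak time of $\Psi_E(y\psi)$. We have $wy_*\ge\Delta(E)\ge cw$. We also have $\|T(y_*\psi)\|\ge wy_*/M$, while $\|T(y_*\psi)\|<E$ and $g_E(T(y_*\psi))\le wy_*$. This gives $y_*\le C\min(E/w,E^2/(nw))\le C$.

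Fix a small $\eta$, and let $(1-2\eta)y_*\le y\le(1-\eta)y_*$. By convexity, and because $w/E$ and $nw/E^2$ are bounded,
\[
g_E(T(p(u)))\le g_E(T(y_*\psi))+\eta\,g_E(T(o(1)))=g_E(T(y_*\psi))+o(w).
\]
Therefore $\Psi_E(p(u))\ge\Delta(E)-C\eta w$. We have shown that the deterministic set
\[
\mathcal B=\{u:\ p(u)\in[-1/2,C]^M,\ \Psi_E(p(u))\ge\Delta(E)-C\eta w\}
\]
satisfies $\mathfrak m(\mathcal B)\ge e^{-o(w)}$ on our event. By \eqref{eq:annealed}, $\EE\mathfrak m(\mathcal B)\le e^{-\Delta(E)+C\eta w+o(w)}$. Finally, the constant profile shows that $\Delta(E)\le K\min(E,E^2/n)=O(w)$, so $\cG^c$ is negligible. Markov's inequality gives the upper bound when $\eta\to0$.

\subsection*{Lower bound}

We may take $\delta$ small. Let $x=\lambda-\delta\nu/2$. We may assume that $\PP(\lambda_1(R)\le x)>1/2$, since otherwise there is nothing to prove. For a profile $t$ with $\|T(t)\|<1$, define
\[
\frac{d\PP_t}{d\PP}=D_t=\det(1-T(t))^n\,\langle e^{u^*Ru}\rangle_t ,
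\]
where $\langle\cdot\rangle_t$ is the uniform average over the product of spheres $\{t(u)=t\}$. By unitary invariance within each frequency, the spectrum of $R$ has the same law under $\PP_t$ as under the Gaussian tilt by one fixed $u$.

Choose a profile $\psi\neq0$ with $\sup_y\Psi_E(y\psi)\le\Delta(E)+1$. Consider the following path, which starts at $t=0$. First $t_a=1/(E'+W)$, where $E'$ decreases from $\infty$ to $E$. Then $t=t_0(1+y\psi)$, where $y$ increases until $\|T(t)\|$ reaches $1$. Every nonzero point of the path has the form
\begin{equation}\label{eq:path}
t=\frac{1+p'}{E'+W},\qquad E'\ge E,\quad p'\ge0,\quad\Psi_{E'}(p')\le\Delta(E)+1 .
\end{equation}
Let $\beta=\beta_1\ge\dots\ge\beta_K$ be the eigenvalues of $T(t)$. Their sum is $|u|^2$. Under the tilt by $u$, the variable $u^*Ru$ has the law of $\sum_i\beta_i(1-\beta_i)^{-1}\zeta_i$, where the $\zeta_i$ are independent Gamma$(n)$ variables. It tends to infinity at the end of the path. By continuity, we can choose $t$ on the path such that $\PP_t(\lambda_1(R)\le x)=1/2$.

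For this $t$, the median of $u^*Ru$ is at most $x|u|^2\le xK\beta$. Hence $(1-\beta)^{-1}\le C(1+w/n)$. The variable $u^*Yu$ then has a standard deviation $O(\beta\nu)$ and a median at most $C\beta\nu$, while its mean is at least $n\beta^2$. So $\beta\le C\min(1,\nu/n)$, that is,
\[
\nu|u|^2\le Cw .
\]

The function $\sqrt{\lambda_1(R)}$ is $1$-Lipschitz in $G$, and the tilted covariance of $G$ is at most $(1-\beta)^{-1}\le Cw$. Moreover, $\sqrt x-\sqrt{x-\delta\nu/2}\ge c\delta\sqrt w$. By the Gaussian isoperimetric inequality, the event $\{\lambda-\delta\nu\le\lambda_1(R)\le x\}$ has $\PP_t$-probability at least $c_\delta$. On this event, Jensen's inequality gives
\begin{equation}\label{eq:crude}
D_t\le e^{(x-n)|u|^2}\le e^{Cw}.
\end{equation}
Its intersection $\mathcal F$ with $\cG$ thus still satisfies $\PP_t(\mathcal F)\ge c_\delta/2$. It remains to show that $D_t\le e^{\Delta(E)+o(w)}$ on $\mathcal F$.

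If $\nu|u|^2=o(w)$, this follows from \eqref{eq:crude}. Otherwise, along a subsequence, $E'\asymp\nu$ and $p'$ is bounded in \eqref{eq:path}. Define $\mathfrak m$ and $\cG$ with $E'$ in place of $E$. On $\mathcal F$, the total mass of $\mathfrak m$ is $e^{o(w)}$ by \eqref{eq:det}. Since $\|Y\|\le\nu\log w$, the density of $p(u)$ under $\mathfrak m$ changes by a bounded factor when $p$ moves by $w^{-2}$. This density is therefore at most $e^{o(w)}$ at $p'$. Now $D_t$ is the ratio of this density to its expectation. By \eqref{eq:annealed} and \eqref{eq:path}, $D_t\le e^{\Delta(E)+o(w)}$. \qed

\section{Proof of Proposition \ref{p:comp}}\label{ap:comp}

We may assume that $\Delta_2=\Delta_2(E)>0$. Fix $\eps\ll\delta$, then $\eta\ll\eps^{11}$. Let $p\ne0$ be a profile of the first model, and define $t_1$ by $\tr h(t_1p)=\Delta_2/\eps$. We use $K'$, $m$ and $c_\eps$ as in Lemma~\ref{l:loc} for the first model. We denote by $T'$ and $W'$ the map $T$ and the width of its enlargement.

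\emph{Cutting the profile.} Partition $\ZZ_{M_1}$ into arcs $J$ with lengths between $m/\eps^2$ and $3m/\eps^2$. Let $J^+$ be $J$ extended by $m$ points to the right. By averaging over the rotations of the partition, we can ensure that the extensions carry a fraction at most $\eps^2$ of $\tr h(t_1p)$. Then
\begin{equation}\label{eq:cut1}
\sum_J\tr h(tp\one_{J^+})\le\tr h(tp)+\eps\Delta_2\qquad(t\le t_1).
\end{equation}
The matrix $T_1(p)$ has the same nonzero eigenvalues as $p^{1/2}\cK[\omega_{K_1}]p^{1/2}$. By the first part of Lemma~\ref{l:loc}, the latter is at most $c_\eps m^{-1}\sum_I\one_Ip^{1/2}\cK[\omega']p^{1/2}\one_I$. This average is the compression of a direct sum by the isometry $u\mapsto(m^{-1/2}\one_Iu)_I$. Jensen's trace inequality gives, for every $k\ge2$,
\begin{equation}\label{eq:cut2}
\tr T_1(p)^k\le c_\eps^k\,m^{-1}\sum_I\tr T'(p\one_I)^k\le c_\eps^k\sum_J\tr T'(p\one_{J^+})^k .
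\end{equation}
For the last step, the arcs $I$ that start in $J$ form $m$ families of disjoint subsets of $J^+$, and pinching decreases Schatten norms.

\emph{Moving the pieces.} Translate $J^+$ so that it starts at $0$. It contains at most $DW'$ indices, with $D=C\eps^{-5}$. View $p\one_{J^+}$ as a step function $\bar p$ on $[0,D]$ with steps of length $1/W'$. Let $q_J$ be the profile of the second model obtained by averaging $\bar p$ over steps of length $1/W_2$. By convexity,
\begin{equation}\label{eq:move}
\tr h(tq_J)\le(W_2/W')\tr h(tp\one_{J^+})\le(1+C_0\eps)\tr h(tp\one_{J^+}).
\end{equation}
Let $\bar T=\int\bar p(y)\,\epsilon_y\epsilon_y^*\,dy$, where $\epsilon_y=e^{-2\imath\pi y\,\cdot}\in L^2[0,1]$. By \eqref{eq:frame}, both $T'(p\one_{J^+})/W'$ and $T_2(q_J)/W_2$ are within $C\eta D\int\bar p$ of $\bar T$ in trace norm. Some interval of length $1/10$ carries a fraction $c/D$ of $\int\bar p$, so $\|\bar T\|\ge cD^{-1}\int\bar p$. All Schatten norms of $T'(p\one_{J^+})$ and $T_2(q_J)$ therefore agree up to a factor $1+O(\eps)$.

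\emph{Conclusion.} Let $\alpha=(1-\eps)/(1+C_0\eps)$. By \eqref{eq:series} and \eqref{eq:cut2}, for $E'=(1+C\eps)E$ with $C$ large,
\[
g_{E'}(T_1(tp))\le\alpha\sum_Jg_E(T_2(tq_J)).
\]
With \eqref{eq:cut1} and \eqref{eq:move}, this gives for $t\le t_1$
\[
\Psi^{(1)}_{E'}(tp)\ge\eps\tr h(tp)-\eps\Delta_2+\alpha\sum_J\Psi^{(2)}_E(tq_J).
\]
Let $t$ be the minimum of $t_1$ and of the peak times of the nonzero $q_J$. All terms of the sum are then nonnegative. Moreover, either $\eps\tr h(tp)=\Delta_2$, or one term of the sum is at least $\Delta_2$. Hence $\Delta_1(E')\ge(\alpha-\eps)\Delta_2$, and Lemma~\ref{l:barrier}(b) concludes. \qed

\section{Proof of Corollary \ref{c:regimes}}\label{ap:regimes}

In case (a) we have $n\ge cW$, and the claim follows from parts (c) and (d) of Lemma~\ref{l:barrier}. Case (c) follows from Lemma~\ref{l:barrier}(e), Lemma~\ref{l:chi} and \eqref{eq:flat}.

In case (d), $K\asymp L$. The trapezoid $u*v$ in \eqref{eq:flat} is then below half of its mean on a fixed fraction of its entries, so the last inequality in \eqref{eq:flat} gains a factor $1+c$. If $\tr T=1$, the choice $y=\|T\|/(1-\eta)$ gives $e(T)\le\ell\|T\|/(1-\eta)+n/\eta$. Hence, for $n=o(\ell)$,
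\[
e_{\max}\sim\ell\max_{|u|=|v|=1}|u*v|^2/K .
\]
When $K\sim L$, the Cauchy--Schwarz inequality in the Fourier domain reduces this maximum to the case $u=v$. It is known \cite{grr,gm} that $K^{-1}\max\{|v*v|^2:v\in\CC^K,\ |v|=1\}\to0.68698\ldots$, which is the square of the constant $0.8288\ldots$ of \cite{sv}. Since $N/L\to2$, case (d) follows.

In case (b), by \eqref{eq:circ}, we may work in the model $(N,K,1)$ and identify $W$ with $N/K$. First let $p$ be the indicator of $q=\lceil DW\rceil$ consecutive frequencies. The rows of $\cK[\omega_K]$ have squared norm $W$, and its entries are at most $W/|j-j'|$. Therefore $\tr T(p)^2\ge qW(1-CD^{-1/2})$. For $E=(1+D^{-1/2})\sqrt{nW}$ and $t\le1/2$, we get
\[
\Psi_E(tp)\le q\,(CD^{-1/2}t^2-t^3/6).
\]
By Lemma~\ref{l:barrier}(a), $\Delta^c(E)\le CWD^{-1/2}\le\ell$ for a large constant $D$. Thus $E_*\ge(1+c)\sqrt{nW}$.

Next let $p$ equal $1/q$ on $q=\lfloor\delta\ell\rfloor$ consecutive frequencies, so that $\|T(p)\|\ge1-C\delta^2$. Take $E=(1+\delta^2)\Eit$. For $t\le\ell$ we have $\Psi_E(tp)\le\ell$. For $t\ge\ell$ and $\delta$ small,
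\[
\Psi_E(tp)\le I_{T(p)}(E)-q\log(1+t/q)\le(1+C\delta^2)\ell-q\log2\le\ell .
\]
Thus $E_*\ge(1+c)\Eit$. The statements on $\kappa(E_*)$ now follow from its definition and from $E_*\asymp\nu$. \qed

\end{document}
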